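# Every infinite-dimensional factor with separable predual contains an operator without invariant projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the invariant subspace problem relative to a von Neumann algebra for all algebras with separable predual. Every infinite-dimensional factor with separable predual contains, and is generated by, a quasinilpotent operator whose only invariant projections in the factor are 0 and 1. Such operators were previously known only in hyperfinite factors. In a II₁ factor they approximate every nilpotent element in norm. In particular, they approximate the quasinilpotent DT-operator in the free group factor $L(\mathbb F_2)$.

## 1. Introduction

For an element $T$ of a von Neumann algebra $M$, put
$$\operatorname{Lat}_M(T)=\{p\in M:\ p=p^*=p^2,\ (1-p)Tp=0\}.$$
Call $T$ *transitive in $M$* if $\operatorname{Lat}_M(T)=\{0,1\}$. This property is preserved by nonzero scalar multiples and by conjugation with invertible elements of $M$. The *invariant subspace problem relative to $M$* asks whether every element of $M$ has a nontrivial invariant projection in $M$ [DH2, §1], [H, §6].

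### Known results

Dykema and Haagerup proposed the quasinilpotent DT-operator as a candidate counterexample [DH1]. They then proved that it generates $L(\mathbb F_2)$ and has a one-parameter family of hyperinvariant subspaces [DH2]. Haagerup and Schultz [HS] proved that an element of a II₁ factor is not transitive unless its Brown measure is a point mass.

Counterexamples appeared in 2026.

- OpenAI [O1] constructed a transitive weighted rotation in the hyperfinite II₁ factor.
- Claude [C] constructed a transitive operator in $B(\ell^2)$, solving the classical invariant subspace problem. Badea [B] gave quasinilpotent versions.
- Chan [Ch] obtained transitive quasinilpotent generators of the hyperfinite factors of types II$_\infty$ and III with separable predual. He notes that his construction does not reach nonhyperfinite factors.

These proofs use the fact that the invariant projection lies in the hyperfinite algebra carrying the construction. To my knowledge, the problem remained open for nonhyperfinite factors with separable predual, including $L(\mathbb F_2)$.

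### New results

**Theorem A.** *Every infinite-dimensional factor $M$ with separable predual contains a quasinilpotent operator that is transitive in $M$.*

Central projections are always invariant, and matrices have eigenvectors. Theorem A therefore gives a complete answer:

> For a von Neumann algebra $M\ne\mathbb C$ with separable predual, the invariant subspace problem relative to $M$ has a positive answer if and only if $M$ has nontrivial center or is finite-dimensional.

Separability cannot be dropped, as $B(H)$ for nonseparable $H$ shows.

**Theorem B.** *The operator $T$ in Theorem A can be chosen so that $W^*(T)=M$.*

A closed subspace invariant under $\{T\}'$ is invariant under $M'$ and $T$, so its projection lies in $\operatorname{Lat}_M(T)$. Thus the von Neumann algebras generated by nonscalar operators on separable Hilbert space without nontrivial hyperinvariant subspaces are exactly the infinite-dimensional factors. Also, every factor on a separable space with infinite-dimensional commutant equals $\mathfrak A\cap\mathfrak A^*$ for a weakly closed transitive algebra $\mathfrak A$. Indeed, apply Theorem B to the commutant and take $\mathfrak A=\{T\}'$.

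**Theorem C.** *In a II₁ factor $M$ with separable predual, every nilpotent element is a norm limit of quasinilpotent operators that are transitive in $M$. The same holds for the quasinilpotent DT-operator in $L(\mathbb F_2)$.*

### Results used

Let $\mathbb T=\mathbb R/\mathbb Z$ with Haar measure $\mu$. Fix an irrational $\theta$ and put $\sigma x=x+\theta$. The crossed product $R=L^\infty(\mathbb T)\rtimes_\sigma\mathbb Z$ is the hyperfinite II₁ factor. Its canonical unitary satisfies $U^*aU=a\circ\sigma$.

Call a tracial inclusion $R\subset M$ *coarse* if the $R$-bimodule $L^2M\ominus L^2R$ is a multiple of $L^2R\otimes L^2R$. Besides textbook facts, we use the following.

**(I1)** [O1, main theorem and its quasinilpotence corollary]. There is a continuous $f:\mathbb T\to[0,1]$, with exactly one zero and with $\int\log f\,d\mu=-\infty$, such that $Uf$ is quasinilpotent and transitive in $R$.

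**(I2)** [P3]. Every II₁ factor with separable predual contains a coarse copy of $R$.

**(I3)** Every factor with separable predual is singly generated. This is due to Wogen [W] in the properly infinite case and to OpenAI [O2] in the II₁ case.

The papers [O1] and [O2] are recent preprints, the first with an accompanying Lean formalization. We use (I1) and (I2) only for finite factors, and (I3) only for Theorem B. The properly infinite case of Theorem A is proved in full here.

### Method

In both cases the operator lies in a hyperfinite subalgebra, and the task is to control invariant projections outside that subalgebra.

In a finite factor, a trace inequality forces an invariant projection to commute asymptotically with certain level sets of the weights. Coarseness then forces it into $R$.

In a properly infinite factor, we install the coupled blocks of [C] along a maximal abelian subalgebra (masa) of the whole factor. Averaging over this masa replaces an arbitrary invariant projection by a matrix-valued function. The estimates are in operator norm, so no trace or normal conditional expectation is needed.

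## 2. Factors of type II₁

**Theorem 2.1.** *Let $R\subset(M,\tau)$ be a coarse inclusion. Let $f$ be measurable, with $0<f\le1$ almost everywhere and $\int\log f\,d\mu=-\infty$. Then*
$$\operatorname{Lat}_M(Uf)=\operatorname{Lat}_R(Uf).$$

Together with (I1) and (I2), this proves Theorem A for II₁ factors. We need two lemmas.

**Lemma 2.2.** *Let $h\in M$ be positive and injective, and let $p,q\in M$ be projections with $(1-q)hp=0$. For $c>0$ and $0<\delta<1$, put $e=1_{[c,\infty)}(h)$ and $g=1_{(\delta c,c)}(h)$. Then*
$$\tfrac12\|[e,p]\|_2^2\le\tau(e(q-p))+3\delta+\tau(g).$$

*Proof.* Put $a=pep$. The left side equals $\tau(a-a^2)$. Let
$$r=1_{[\delta,1]}(a)\wedge(1-g)\le p.$$
Since $2s-s^2\le1_{[\delta,1]}(s)+2\delta$ on $[0,1]$,
$$\tau(r)\ge\tau(2a-a^2)-2\delta-\tau(g).$$

A vector $\xi$ in the range of $r$ satisfies $\|e\xi\|^2\ge\delta\|\xi\|^2$ and $g\xi=0$. Hence
$$\|(1-e)h\xi\|^2\le\delta^2c^2\|\xi\|^2\le\delta c^2\|e\xi\|^2\le\delta\|h\xi\|^2.$$
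The range projection $r'$ of $hr$ therefore satisfies $r'er'\ge(1-\delta)r'$. Moreover $r'\le q$, and $\tau(r')=\tau(r)$ because $h$ is injective. Thus
$$\tau(eq)\ge\tau(er')\ge\tau(r)-\delta\ge\tau(2a-a^2)-3\delta-\tau(g).$$
Now subtract $\tau(ep)=\tau(a)$. ∎

Put $f_m=\prod_{j=0}^{m-1}f\circ\sigma^j$ and $F_m=\log f_m\le0$, with $f_0=1$. Then
$$(Uf)^m=U^mf_m,\qquad F_{m+j}=F_m+F_j\circ\sigma^m.$$

**Lemma 2.3.** *For $f$ as in Theorem 2.1, there are integers $m_k\ge1$, real numbers $c_k$, positive numbers $L_k\to\infty$, and $\lambda\in(0,1)$ such that:*

1. *$m_k\theta\to0$ in $\mathbb T$;*
2. *$\mu\{c_k-L_k<F_{m_k}<c_k\}\to0$;*
3. *the indicators of $E_k=\{F_{m_k}\ge c_k\}$ converge weak\* to the constant $\lambda$.*

*Proof.* Fix $k\ge1$. We claim that there is $m\ge1$ with $\operatorname{dist}(m\theta,\mathbb Z)<1/k$ such that $\mu\{F_m\in I\}<9/10$ for every closed interval $I$ of length $k^2$.

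Suppose not. By minimality of $\sigma$, there is $J$ such that for every $m\ge1$ some $0\le j\le J$ satisfies $\operatorname{dist}((m+j)\theta,\mathbb Z)<1/k$. We have $|F_{m+j}-F_m|\le|F_J|\circ\sigma^m$, and $F_J$ is bounded on a set of measure at least $9/10$. So there are constants $L$ and $b_m$ with
$$\mu\{|F_m-b_m|\le L\}\ge4/5\qquad(m\ge1).$$
Three sets of measure at least $4/5$ have intersection of positive measure. The identity $F_{m+1}=F_m+F_1\circ\sigma^m$ therefore gives $|b_{m+1}-b_m-b_1|\le3L$. Hence $b_m/m$ is bounded. But $F_m/m\to-\infty$ almost everywhere by the ergodic theorem. This contradiction proves the claim.

Let $m_k$ be given by the claim, and write $F=F_{m_k}$. Choose quantiles $\alpha\le\beta$ with
$$\mu\{F<\alpha\}\le\tfrac1{20}\le\mu\{F\le\alpha\},\qquad
\mu\{F>\beta\}\le\tfrac1{20}\le\mu\{F\ge\beta\}.$$
By the claim, $\beta-\alpha>k^2$. One of the $k$ disjoint intervals $(\alpha+(i-1)k,\alpha+ik)$, $1\le i\le k$, has mass at most $1/k$ under the law of $F$. Let $c_k$ be its right endpoint, and let $L_k=k$. Then (1) and (2) hold, and $1/20\le\mu(E_k)\le19/20$.

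Finally, $F-F\circ\sigma=F_1-F_1\circ\sigma^{m_k}\le|F_1|\circ\sigma^{m_k}$. Therefore
$$\mu(E_k\setminus\sigma^{-1}E_k)\le1/k+\mu\{|F_1|\ge k\}\longrightarrow0.$$
Every weak\* cluster point of $1_{E_k}$ is thus $\sigma$-invariant, hence constant. Passing to a subsequence gives (3). ∎

*Proof of Theorem 2.1.* Let $p\in\operatorname{Lat}_M(Uf)$, and let $w$ be its conditional expectation onto $L^\infty(\mathbb T)$. Put $e_k=1_{E_k}$ and $q_k=U^{-m_k}pU^{m_k}$. Invariance under $(Uf)^{m_k}$ gives $(1-q_k)f_{m_k}p=0$. By continuity of translation in $L^1(\mathbb T)$,
$$|\tau(e_k(q_k-p))|\le\|w\circ\sigma^{m_k}-w\|_1\longrightarrow0.$$
Apply Lemma 2.2 with $h=f_{m_k}$, $c=\exp c_k$ and $\delta=\exp(-L_k)$. It gives $\|[e_k,p]\|_2\to0$.

Let $y$ be the component of $p$ in $L^2M\ominus L^2R$. The projection onto this space is $R$-bimodular, so $\|[e_k,y]\|_2\to0$. By coarseness, the functional $a\otimes b\mapsto\langle ayb,y\rangle$ extends normally to $L^\infty(\mathbb T^2)$. It has a density $\rho\ge0$ with integral $\|y\|_2^2$. Since $e_k\otimes e_k\to\lambda^2$ weak\*,
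$$\|[e_k,y]\|_2^2=\iint|e_k(s)-e_k(t)|^2\rho(s,t)\,ds\,dt
\longrightarrow2\lambda(1-\lambda)\|y\|_2^2.$$
Hence $y=0$, that is, $p\in R$. ∎

## 3. Properly infinite factors

In this section $M$ is a properly infinite factor with separable predual.

### 3.1. Matrix algebras whose diagonals generate a masa

The next lemma is in the spirit of Popa's inductive constructions [P1], [P2].

**Lemma 3.1.** *There are mutually commuting unital copies of $M_2(\mathbb C)$ in $M$, with matrix units $e^{(n)}_{ij}$, $n\ge1$, such that:*

- **(a)** *their joint relative commutant in $M$ is $\mathbb C$;*
- **(b)** *the symmetries $z_n=e^{(n)}_{22}-e^{(n)}_{11}$ generate a masa of $M$;*
- **(c)** *the elements $v_n=e^{(n)}_{21}$ converge weakly to $\frac12$ along a subsequence.*

*Proof.* Suppose finitely many copies have been chosen. Let $B$ be the matrix algebra they generate, $C$ its diagonal, and $Q=B'\cap M$. Then $M=B\otimes Q$, and $Q$ is a properly infinite factor.

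*An extension procedure.* Let $W$ be a column with entries $w_1,\dots,w_k\in Q$ and $W^*W=1$. By adding zeros, assume $k=2^l$ with $l\ge1$.

Choose projections $r_m\uparrow1$ in $Q$ with $1-r_m$ infinite. The projection $1-Wr_mW^*$ in $M_k(Q)$ dominates $W(1-r_m)W^*$, so it is infinite. Infinite projections in a factor with separable predual are equivalent. Hence $Wr_m$ extends to a column $W_m$ over $Q$ with $W_m^*W_m=1$ and $W_mW_m^*=1$. Since $W_mr_m=Wr_m$, we have $W_m\to W$ strongly.

The maps $\pi_m(y)=W_m^*yW_m$ are isomorphisms from $M_k(\mathbb C)\otimes M$ onto $M$. They send $1\otimes b$ to $b$ for $b\in B$, and $M_k(\mathbb C)\otimes Q$ onto $Q$. Strong convergence gives
$$\|\varphi\circ\pi_m-\varphi(W^*\,\cdot\,W)\|\longrightarrow0\qquad(\varphi\in M_*).\tag{3.1}$$
For a large $m$, take the tensor factors of $\pi_m(M_k(\mathbb C)\otimes1)$ as the next $l$ copies of $M_2(\mathbb C)$. The new relative commutant and diagonal satisfy
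$$Q_{\rm new}=\pi_m(1\otimes Q),\quad
C_{\rm new}=\pi_m(\mathbb C^k\otimes C),\quad
C_{\rm new}'\cap M=\pi_m(\mathbb C^k\otimes C\otimes Q).$$

Fix $\varphi\in M_*$ and $\varepsilon>0$. We use three choices of $W$.

*First choice.* The functionals $y\mapsto\varphi(\sum_iw_i^*yw_i)$ on $Q$, over all columns as above, form a convex set. Its distance from $0$ is at most $|\varphi(1)|$. Otherwise Hahn–Banach would give a contraction $y\in Q$ and a constant $c>|\varphi(1)|$ such that all these functionals have real part at least $c$ at $y$. This is impossible: by Dixmier's theorem, convex combinations of unitary conjugates of $y$ approximate a scalar of modulus at most one. By (3.1), we can thus arrange
$$\|\varphi|_{Q_{\rm new}}\|\le|\varphi(1)|+\varepsilon.\tag{3.2}$$

*Second choice.* Take a masa $P$ of $Q$, generated by increasing finite-dimensional unital subalgebras $P_j$. Then $C\otimes P$ is a masa of $M$. The norms
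$$\|\varphi|_{C\otimes P_j}\|\quad\text{and}\quad\|\varphi|_{(C\otimes P_j)'\cap M}\|$$
both tend to $\|\varphi|_{C\otimes P}\|$, by Kaplansky density and by weak compactness respectively. Fix a large $j$, and let the $w_i$ be the minimal projections of $P_j$.

The contraction $W^*\,\cdot\,W$ maps $\mathbb C^k\otimes C\otimes Q$ into $(C\otimes P_j)'\cap M$. It maps the unit ball of $\mathbb C^k\otimes C$ onto that of $C\otimes P_j$. By (3.1), we can arrange
$$\|\varphi|_{C_{\rm new}'\cap M}\|\le\|\varphi|_{C_{\rm new}}\|+\varepsilon.\tag{3.3}$$

*Third choice.* Fix a normal state $\omega$, and take $k=2$ and $w_1=w_2=2^{-1/2}$. By (3.1), the new matrix unit can be made to satisfy
$$|\omega(v_n)-\tfrac12|\le\varepsilon.\tag{3.4}$$

Start with $B=\mathbb C$ and repeat the three steps in turn. Let $\varepsilon\to0$, and let $\varphi$ visit each member of a countable dense subset of $M_*$ infinitely often. Let $Z$ be the resulting joint relative commutant, and $A$ the von Neumann algebra generated by the diagonals. Then (3.2) and (3.3) give
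$$\|\varphi|_Z\|\le|\varphi(1)|,\qquad\|\varphi|_{A'\cap M}\|\le\|\varphi|_A\|\qquad(\varphi\in M_*).$$
By Hahn–Banach, $Z=\mathbb C$ and $A'\cap M=A$. Every weak cluster point of $(v_n)$ lies in $Z$, so (3.4) gives (c). ∎

### 3.2. Two matrix lemmas

A *block* is a nilpotent operator $t$ on a finite-dimensional Hilbert space that has a cyclic vector. Its invariant subspaces are the spaces $\ker t^j$, and its adjoint is a block. Put $\mathcal I(t)=t^2\mathbb C[t]$.

The next lemma is the coupled-block step of [C], as described in [B] and [Ch]. We prove it in the form we need.

**Lemma 3.2.** *Let $t$ be a block on $K$, with $d=\dim K\ge3$, and let $\eta>0$. There are an even integer $D$ and a block $s$ on $K\otimes\mathbb C^D$ with the following properties. Here $e^-,e^+$ are the first and last diagonal matrix units of $M_D(\mathbb C)$, and $E^\pm=1\otimes e^\pm$.*

1. *$\|s-t\otimes1\|\le\eta$.*
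2. *For $b$ in the unit ball of $\mathcal I(t)$, both operators $b\otimes(e^+\pm e^-)$ are within $\eta$ of the unit ball of $\mathcal I(s)$.*
3. *With $r=d^2$, we have $E^-s^r=0=s^rE^+$ and $s^{2r+2}\ne0$.*

*Proof.* Let $0<\kappa\le1$. We first find an even $D\ge2d+2$ and complex numbers $u_0,\dots,u_{D-1}$ such that $u_0=-1$, $u_{D-1}=1$, all other $|u_j|\le\kappa$, and
$$\prod_j(1-u_jz)\equiv1\pmod{z^d}.\tag{3.5}$$
Write the Taylor polynomial of $(1-z^2)^{-1/m}$ through degree $d-1$ as $\prod_{i=1}^{d-1}(1-\alpha_iz)$. Its nonconstant coefficients tend to zero as $m\to\infty$, so the $\alpha_i$ do too. For large $m$, take as the intermediate $u_j$ the $\alpha_i$, each repeated $m$ times, together with enough zeros.

Let $\Sigma$ be the forward shift on the basis $\delta_0,\dots,\delta_{D-1}$ of $\mathbb C^D$, with the convention $\delta_D=0$. Define commuting operators
$$X=t\otimes1,\qquad Y=t\otimes\operatorname{diag}(u_j)+\kappa\,(1\otimes\Sigma).$$
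They satisfy $(Y-u_jX)(v\otimes\delta_j)=\kappa\,v\otimes\delta_{j+1}$. Let $v_0$ be cyclic for $t$. Then $\xi=v_0\otimes\delta_0$ is cyclic for $\mathbb C[X,Y]$ and is killed by $\prod_j(Y-u_jX)$. By (3.5) and $X^d=0$, this product equals $Y^D$. Thus $Y^D=0$. The $dD$ vectors $X^iY^j\xi$, with $0\le i<d$ and $0\le j<D$, therefore span the space and form a basis.

Let $Z$ send $X^{d-1}Y^j\xi$ to $Y^{j+1}\xi$ and kill the other basis vectors. Put $s=X+\varepsilon Z$, where $\varepsilon>0$ and $\varepsilon\|Z\|\le\kappa$. With the basis ordered by $i+dj$, the operator $s$ is a shift with nonzero weights. Hence it is a block, and $s^d=\varepsilon Y$.

We have
$$\|s-t\otimes1\|\le\kappa,\qquad\|Y-t\otimes(e^+-e^-)\|\le\kappa(\|t\|+1).$$
For $2\le k<d$, the elements $s^{k-1}Y$ and $s^{k-2}Y^2$ of $\mathcal I(s)$ therefore approximate $t^k\otimes(e^+-e^-)$ and $t^k\otimes(e^++e^-)$, respectively. The errors are $O(\kappa)$, with constants depending only on $t$. The coefficients of elements of the unit ball of $\mathcal I(t)$ in the basis $t^2,\dots,t^{d-1}$ are bounded. Taking linear combinations and rescaling into the unit ball proves (1) and (2) for small $\kappa$.

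Finally, $E^-Y=-XE^-$ and $YE^+=E^+X$. So $E^-Y^d=0=Y^dE^+$. Since $s^{d^2}=\varepsilon^dY^d$ and $dD>2d^2+2$, (3) follows. ∎

The second lemma takes the place of the "Reach" estimate of [C].

**Lemma 3.3.** *Let $s$ be a block on $K$, and let $E^\pm$ be projections with $E^-s^r=0=s^rE^+$ and $s^{2r+2}\ne0$. For each $\varepsilon>0$ there is a constant $C$ with the following property.*

*Let $A$ be an abelian von Neumann algebra with separable predual, and let $x\in B(K)\otimes A$ be a contraction. Then there are a projection $a\in A$ and elements $a_k,b_k\in B(K)\otimes A$ of norm at most $C$, for $2\le k<\dim K$, such that*
$$\Big\|E^+\otimes a-\sum_ks^kxa_k\Big\|\le\varepsilon,\qquad
\Big\|E^-\otimes(1-a)-\sum_kb_k(1-x)s^k\Big\|\le\varepsilon.$$

*Proof.* First let $x\in B(K)$. Since
$$0\ne s^{2r+2}=s^{r+1}xs^{r+1}+s^{r+1}(1-x)s^{r+1},$$
either $s^{r+1}x\ne0$ or $(1-x)s^{r+1}\ne0$.

In the first case, the invariant subspace generated by the range of $x$ is $\ker s^j$ for some $r+2\le j\le\dim K$. Its image under $s^2$ is $\ker s^{j-2}$, which contains the range of $E^+$. Hence $E^+=\sum_{k\ge2}s^kxa_k$ for some matrices $a_k$. In the second case, the same argument for adjoints gives $E^-=\sum_{k\ge2}b_k(1-x)s^k$.

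With its coefficients held fixed, each identity remains true within $\varepsilon$ on a neighborhood of $x$. Cover the unit ball of $B(K)$ by finitely many such neighborhoods, and let $C$ bound the norms of all the coefficients.

For $A=L^\infty(\Omega)$, partition $\Omega$ measurably according to a neighborhood containing $x(\omega)$. On each piece use the corresponding coefficients. Put $a=1$ and $b_k=0$ on pieces of the first kind, and $a=0$ and $a_k=0$ on pieces of the second kind. ∎

### 3.3. The operator

Let $t_0$ be the nilpotent Jordan block on $K_0=\mathbb C^5$. Apply Lemma 3.2 repeatedly, with tolerances $\eta_n$. We obtain blocks $t_n$ on $K_n=K_{n-1}\otimes\mathbb C^{D_n}$ and projections $E_n^\pm$. Put $d_n=\dim K_n$ and $\gamma_n=\sum_{j>n}\eta_j$. In the C\*-inductive limit of the algebras $\mathcal B_n=B(K_n)$, the $t_n$ will converge to an element $T$ with $\|T-t_n\|\le\gamma_n$.

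Let $C_n$ be the constant of Lemma 3.3 for $t_n$, $E_n^\pm$ and $\varepsilon=1/n$. We require, for every $n\ge1$:

- **(T1)** $\gamma_nC_n\sum_{k=2}^{d_n-1}\|t_n^k\|\le1/n$;
- **(T2)** every element of the unit ball of $\mathcal I(t_n)$ is within $1/n$ of $\mathbb C[T]$;
- **(T3)** $\|T^{d_n}\|\le n^{-d_n}$.

Each requirement holds once $\gamma_n$ is below a positive bound determined by the first $n$ steps. For (T2) this uses $\dim\mathcal I(t_n)<\infty$, and for (T3) it uses $t_n^{d_n}=0$. So all requirements hold if $\eta_j$ is at most $2^{-j}$ times the least bound from the earlier steps. We may also make $\gamma_0$ as small as we like. By (T3), $T$ is quasinilpotent.

To place $T$ in $M$, we use a tensor splitting from [Ch, §4]. Identify $\mathbb C^{D_n}$ unitarily with $\mathbb C^2\otimes\mathbb C^{D_n/2}$, so that the first and last basis vectors become $(1,0)\otimes\zeta_n$ and $(0,1)\otimes\zeta_n$ for a unit vector $\zeta_n$. Put
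$$L=K_0\otimes\bigotimes_{n\ge1}(\mathbb C^{D_n/2},\zeta_n),\qquad
\widetilde M=M\,\overline\otimes\,B(L).$$
Since $M$ is properly infinite, $\widetilde M\cong M$.

Send the $n$th factor $M_2(\mathbb C)$ to the $n$th copy from Lemma 3.1, and let the remaining tensor factors act on $L$. This embeds all the $\mathcal B_n$ compatibly and unitally in $\widetilde M$, so $T\in\widetilde M$. The von Neumann algebra they generate contains $B(L)$. By Lemma 3.1(a),
$$\Big(\bigcup_n\mathcal B_n\Big)'\cap\widetilde M=\mathbb C.\tag{3.6}$$

Let $g_n\in B(L)$ be the projection onto $\zeta_n$ in the $n$th factor, and put $G_n=\prod_{j>n}g_j$. Then $G_n\uparrow1$, the projection $G_n$ commutes with $\mathcal B_n$, and
$$E_n^++E_n^-=g_n,\qquad E_n^+-E_n^-=z_ng_n,\qquad v_ng_n\in E_n^+\mathcal B_nE_n^-.$$

Let $Q_n$ be the relative commutant in $M$ of the first $n$ copies of $M_2(\mathbb C)$, and put $A_n=W^*(z_j:j>n)$. By Lemma 3.1(b), $A_n$ is a masa of $Q_n$. Under the natural identification $G_n\widetilde MG_n=\mathcal B_n\otimes Q_n$, we therefore have
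$$A_n'\cap G_n\widetilde MG_n=\mathcal B_n\otimes A_n.\tag{3.7}$$

### 3.4. Transitivity

Let $p\in\operatorname{Lat}_{\widetilde M}(T)$. Fix $n\ge1$, and let $\Gamma_n$ be the abelian group of symmetries generated by the $z_j$ with $j>n$.

**Step 1: a norm estimate.** We claim that
$$\|(1-p)\,b\,uG_n\,p\|\le\gamma_n\|b\|\qquad(b\in\mathcal I(t_n),\ u\in\Gamma_n).\tag{3.8}$$
Assume $\|b\|\le1$. For all large $N$, the operator $ug_{n+1}\cdots g_N$ is a product $\prod_{j=n+1}^N(E_j^+\pm E_j^-)$. By repeated use of Lemma 3.2(2), $bug_{n+1}\cdots g_N$ is within $\gamma_n$ of the unit ball of $\mathcal I(t_N)$. By (T2), it is within $\gamma_n+1/N$ of $\mathbb C[T]$. Hence
$$\|(1-p)\,bug_{n+1}\cdots g_N\,p\|\le\gamma_n+1/N.$$
Taking the strong limit as $N\to\infty$ proves (3.8).

**Step 2: averaging.** By the Markov–Kakutani theorem, the weakly closed convex hull of
$$\{uG_npG_nu:\ u\in\Gamma_n\}$$
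contains an element $x$ commuting with $\Gamma_n$. By (3.7), $x$ is a contraction in $\mathcal B_n\otimes A_n$. Also, $G_n-x$ lies in the weakly closed convex hull of the operators $uG_n(1-p)G_nu$.

For $b\in\mathcal I(t_n)$, the elements $b$, $u$ and $G_n$ commute. So (3.8) bounds the norms of both
$$(1-p)\,b\,(uG_npG_nu)\quad\text{and}\quad(uG_n(1-p)G_nu)\,b\,p$$
by $\gamma_n\|b\|$. Norm bounds pass to weakly closed convex hulls, so
$$\|(1-p)bx\|\le\gamma_n\|b\|,\qquad\|(G_n-x)bp\|\le\gamma_n\|b\|.\tag{3.9}$$

**Step 3: approximate invariance under a full matrix corner.** Apply Lemma 3.3 to $x$ in $\mathcal B_n\otimes A_n$, whose unit is $G_n$. Combine it with (3.9) for $b=t_n^k$ and with (T1). We obtain a projection $a\in A_n$ such that
$$\|(1-p)E_n^+aG_n\|\le2/n,\qquad\|E_n^-(1-a)G_np\|\le2/n.$$
Every $c\in E_n^+\mathcal B_nE_n^-$ satisfies
$$cG_n=E_n^+aG_n\,c+c\,E_n^-(1-a)G_n.$$
Consequently
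$$\|(1-p)\,cG_n\,p\|\le4\|c\|/n\qquad(c\in E_n^+\mathcal B_nE_n^-).\tag{3.10}$$

**Step 4: conclusion.** Fix $m$ and any $b\in\mathcal B_m$. For $n>m$, apply (3.10) to $c=bv_ng_n$:
$$\|(1-p)\,bv_nG_{n-1}\,p\|\le4\|b\|/n.$$
We have $G_{n-1}\to1$ strongly, and $v_n\to\frac12$ weakly along a subsequence. Hence $(1-p)bp=0$. The same holds for $b^*$, so $p$ commutes with every $\mathcal B_m$. By (3.6), $p\in\{0,1\}$.

This completes the proof of Theorem A. ∎

## 4. Generators

**Lemma 4.1.** *Let $T$ be transitive in a factor $M$ all of whose corners are singly generated. Suppose a nonzero $y\in M$ satisfies*
$$yT^2y=y,\qquad yT^ky=0\quad(k=0,1,3,4).\tag{4.1}$$
*Then $W^*(STS^{-1})=M$ for some invertible $S\in M$.*

*Proof.* By (4.1), the elements
$$q_1=yT^2,\qquad q_2=TyT,\qquad q_3=T^2y,\qquad q_4=1-q_1-q_2-q_3$$
are idempotents with $q_iq_j=0$ for $i\ne j$. Conjugating everything by the invertible element $(\sum_iq_i^*q_i)^{1/2}$, we may assume they are orthogonal projections.

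Since $Tq_1=q_2T$ and $Tq_2=q_3T$, we can write $T=T_1+T_2+T_0$, where
$$T_1=q_2Tq_1,\qquad T_2=q_3Tq_2,\qquad T_0=(q_1+q_4)T(q_3+q_4).$$
The maps $T_1$ and $T_2$ are invertible between the indicated ranges, with inverses $yT$ and $Ty$. Since $q_1y=y\ne0$, the projections $q_1,q_2,q_3$ are nonzero. Let $w_1,w_2$ be the partial isometries in the polar decompositions of $T_1,T_2$.

Fix $\lambda>\|T\|$. Choose self-adjoint generators $h_1,h_2$ of $q_2Mq_2$, with spectra in $[\lambda,2\lambda]$ and $[3\lambda,4\lambda]$ respectively. Put
$$s_1=w_1^*h_1^{-1}T_1,\qquad s_3=w_2h_2T_2^{-1},\qquad S=s_1+q_2+s_3+q_4.$$
Each $s_i$ is invertible in $q_iMq_i$, and $\|s_1\|,\|s_3^{-1}\|\le1$. Therefore
$$T':=STS^{-1}=h_1w_1+w_2h_2+T_0',$$
where $T_0'\in(q_1+q_4)M(q_3+q_4)$ and $\|T_0'\|\le\|T\|<\lambda$. The three summands have orthogonal left supports and orthogonal right supports. Thus
$$|T'|=w_1^*h_1w_1\oplus h_2\oplus|T_0'|,$$
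and these three summands have disjoint spectra.

It follows that $N=W^*(T')$ contains $q_1$, $q_2$, $h_2$ and $h_1^2=T'q_1T'^*$. Hence $q_2Mq_2\subset N$. Since $T'$ is transitive in $M$, the algebra $N$ is a factor. So there are partial isometries $u_i\in N$ with $u_i^*u_i\le q_2$ and $\sum_iu_iu_i^*=1$. Every $x\in M$ then satisfies
$$x=\sum_{i,j}u_i(u_i^*xu_j)u_j^*\in N.\qquad∎$$

*Proof of Theorem B.* By (I3), and since similarity preserves quasinilpotence, it suffices to verify (4.1).

In the finite case, $T=Uf$ with $f$ from (I1). Choose an arc $I$ on which $f_2$ is bounded below and which is disjoint from $\sigma^{\pm1}I$ and $\sigma^{\pm2}I$. Then $y=(1_I/f_2)U^{-2}$ satisfies (4.1).

In the properly infinite case, let $e_{ij}$ be the matrix units of $\mathcal B_0$, so that $t_0=\sum_{i<5}e_{i+1,i}$. Put $V=\sum_{i=1}^5T^{i-1}e_{1i}$. This expression equals $1$ when $T$ is replaced by $t_0$, so $V$ is invertible if $\gamma_0$ is small. For $0\le k\le4$ we have $T^ke_{13}=Ve_{k+1,3}$. Hence $y=e_{13}V^{-1}$ satisfies (4.1). ∎

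## 5. Approximation of nilpotents

*Proof of Theorem C.* Let $T=Uf\in R\subset M$ be the transitive operator of Section 2, with $f$ from (I1). Let $\mathcal O$ be the norm closure of
$$\{\lambda STS^{-1}:\ \lambda>0,\ S\in M\text{ invertible}\}.$$
The set $\mathcal O$ is closed and invariant under similarity. We show that it contains every $x\in M$ with $x^d=0$. Write $J_d$ for the $d\times d$ nilpotent Jordan block.

**Step 1.** Let $I$ be an open arc containing the zero of $f$. For $t\in\mathbb T$, let $n(t)$ be the least $n\ge0$ with $\sigma^nt\in I$. This function is bounded by minimality. For $0<\lambda\le1$, put $S(t)=\lambda^{n(t)}f_{n(t)}(t)$. Then $S\le1$, and $S$ is bounded below because $f$ is bounded below off $I$. We have
$$\lambda STS^{-1}=U\,\frac{\lambda f\cdot(S\circ\sigma)}{S}.$$
The weight on the right equals $1$ off $I$ and is at most $\lambda$ on $I$. Letting $\lambda\to0$ gives $U(1-1_I)\in\mathcal O$.

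**Step 2.** Take $I$ so short that all return times to $I$ are at least $d$. The Kakutani towers whose top levels partition $I$ express $U(1-1_I)$ as a finite direct sum of amplifications of blocks $J_h$ with $h\ge d$. Divide the base of each tower into $d$ equivalent projections. The operator then has the form $\bigoplus_hJ_h\otimes1_d$ in a unital subalgebra $\bigoplus_hM_h(\mathbb C)\otimes M_d(\mathbb C)$ of $M$.

For $h\ge d$, the closure of the similarity orbit of $J_h\otimes1_d$ contains $1_h\otimes J_d$. This is an instance of the dominance order on nilpotent orbits [CM, §6.2]. So $\mathcal O$ contains $\sum_{i<d}e_{i+1,i}$ for some unital system of $d\times d$ matrix units in $M$. All such systems are unitarily conjugate, so this holds for every such system.

**Step 3.** Let $x^d=0$. Let $P_k$ be the range projection of $x^k$, and $P$ the kernel projection of $x$. The numbers
$$\tau(P_k)-\tau(P_{k+1})=\tau(P_k\wedge P),\qquad0\le k<d,$$
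are nonincreasing and have sum $1$. Hence $\tau(P_{d-1})\le1/d\le\tau(P)$. Choose a projection $q$ of trace $1/d$ with $P_{d-1}\le q\le P$. Then $xq=0$, and the compression of $x$ to $1-q$ has vanishing $(d-1)$st power. By induction on $d$, the operator $x$ is strictly lower triangular with respect to a unital system of $d\times d$ matrix units.

Invertible elements are norm dense in a finite von Neumann algebra. After an arbitrarily small perturbation, we may therefore assume that the first subdiagonal entries of $x$ are invertible. Then $V=\sum_{i=1}^dx^{i-1}e_{1i}$ is lower triangular with invertible diagonal entries, and
$$V^{-1}xV=\sum_{i<d}e_{i+1,i}.$$
By Step 2, $x\in\mathcal O$.

Finally, the quasinilpotent DT-operator is a norm limit of finite strictly block triangular, hence nilpotent, elements of $L(\mathbb F_2)$ [DH2, Appendix A]. So it too lies in $\mathcal O$. ∎
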